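\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype,xspace,tcolorbox,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RCT}{\ensuremath{\mathrm{RCT}}\xspace}
\newcommand{\RCTID}{\ensuremath{\mathrm{RCTID}}\xspace}
\newcommand{\RCTDEG}{\ensuremath{\mathrm{RCTDEG}}\xspace}
\newcommand{\aas}{a.a.s.\@\xspace}
\newcommand{\wehp}{w.e.h.p.\@\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\disk}{\mathcal{D}_R}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nh}{\hat n}
\newcommand{\E}{\mathbf{E}}
\DeclareMathOperator{\Var}{\mathbf{Var}}
\DeclareMathOperator{\dist}{d_h}

\title{A Short Proof for the Random Colour Trial\\ on Hyperbolic Random Graphs}
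\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the random colour trial, each uncoloured vertex repeatedly proposes a random available colour and keeps it if no neighbour proposes the same one. Maus and Ruff proved that on a typical hyperbolic random graph this process takes exactly two rounds with $\eps\Delta$ colours, whereas with $n^{\delta}\chi$ colours it never ends. We give a short, self-contained proof of their theorem.
\begin{itemize}[nosep]
\item The two-round bound follows from an inequality that holds on every graph and involves only the number of edges, the maximum degree and the sum of the squared degrees.
\item Non-termination is caused, as in their work, by adjacent vertices with many leaves. We find these leaves by a single variance estimate.
\end{itemize}
The proof also gives more. Two rounds suffice with $\bigO(\Delta/\log n)$ colours and polynomially small error probability. For the variant that prioritises large degrees, we obtain a lower bound on the number of colours that matches their upper bound, up to polylogarithmic factors, for every power-law exponent in $(2,3)$.
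\end{abstract}

\section{Introduction}

In distributed vertex colouring, the vertices of a network exchange messages in synchronous rounds until each holds a colour that none of its neighbours holds~\cite{Linial}. This paper concerns the following elementary algorithm for the problem, run with colour space $\{1,\dots,k\}$.

\begin{tcolorbox}
\textbf{Random Colour Trial (\RCT).} The \emph{palette} of a vertex consists of the colours that none of its neighbours has adopted. In each round, the uncoloured vertices independently draw uniform \emph{candidates} from their palettes. A vertex adopts its candidate for good if no neighbour has drawn the same one. A vertex with an empty palette stays uncoloured. The algorithm \emph{terminates} once all vertices are coloured.
\end{tcolorbox}

Maus and Ruff~\cite{MR} analysed \RCT on hyperbolic random graphs (HRGs), a model of real-world networks with $n$ vertices in expectation and power-law exponent $2\alpha+1$, where $\alpha\in(1/2,1)$. They also considered two variants in which a vertex gives way only to neighbours of higher priority. In \RCTID priority goes to the smaller ID, and in \RCTDEG to the larger degree, with ties broken by ID.

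\subsection{Our Contribution}

We give a new proof of the main theorem of~\cite{MR}.\footnote{All comparisons refer to the arXiv version of~\cite{MR}. An event holds \emph{asymptotically almost surely} (\aas) if it has probability $1-o(1)$, and \emph{with extremely high probability} (\wehp) if it has probability $1-n^{-\omega(1)}$.} An HRG is \emph{typical} if it has certain properties that hold \aas, which we list in Section~\ref{sec:typical}. The probabilities in the theorems refer to the algorithm alone, and the bounds are uniform over typical graphs.

\begin{theorem}[Random colour trial; Maus and Ruff {\cite[Theorem 1]{MR}}]\label{thm:main}
Let $G$ be a typical HRG with maximum degree $\Delta$ and chromatic number $\chi$.
\begin{enumerate}[nosep]
\item For every constant $\eps>0$, \aas \RCT with $\eps\Delta$ colours takes exactly two rounds on $G$.
\item For some constant $\delta>0$, \wehp \RCT with $n^{\delta}\chi$ colours never terminates on $G$.
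\end{enumerate}
\end{theorem}

The original proof cuts the hyperbolic disk into $\Theta(\log n)$ layers, follows the uncoloured vertices of each layer through both rounds, and finds leaves by a construction of independent sectors. It also invokes theorems on the giant component and the chromatic number. Our proof uses none of these. Beyond the inequalities of Markov and Chebyshev, it needs only the Mecke formula and McDiarmid's inequality, both stated in Appendix~\ref{app:tools}.

The shorter argument gives stronger bounds, and it covers the two variants as well. Put
\[
\gamma:=\frac{1-\alpha}{2\alpha}\qquad\text{and}\qquad
\zeta:=\min\Bigl\{\frac{2}{4\alpha+1},\ \frac{1}{4\alpha-1}\Bigr\}.
\]

\begin{theorem}[Sharper bounds and priorities]\label{thm:sharp}
Run \RCT, \RCTID or \RCTDEG with $k$ colours on a typical HRG, with $n$ large.
\begin{enumerate}[nosep]
\item If $k\ge 6\Delta/(\gamma\log n)$, the algorithm terminates within two rounds with probability at least $1-n^{-\gamma/2}$. If $k\le\Delta\log n$, then \wehp it needs more than one round.
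\item If $k\le n^{\zeta}$, the algorithm terminates with probability at most $n^2\exp(-\Omega(n^{\zeta}/k))$. In particular, for $k\le n^{\zeta}/\log^2 n$ it \wehp never terminates.
\item If $k\in\bigO(\Delta/\log^3 n)$, there is an assignment of IDs for which \RCTID \wehp never terminates.
\end{enumerate}
\end{theorem}

Parts 1 and 3 recover the theorem of~\cite{MR} on \RCTID, whose lower bound is also proved for adversarial IDs. For \RCT, the analysis in~\cite{MR} uses $\Omega(\Delta)$ colours and gives error probability $\bigO(1/\log n)$. Part 2 has the same exponent as their lower bound when $\alpha\le3/4$, and improves it from $2(1-\alpha)$ to $1/(4\alpha-1)$ when $\alpha>3/4$. They show that \RCTDEG with $n^{\zeta}\log n$ colours \aas terminates in $\bigO(1)$ rounds, a result that we neither use nor reprove. Together with it, part 2 settles their question about the right exponent for $\alpha>3/4$.

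\subsection{Background on Hyperbolic Random Graphs}

The model is due to Krioukov et al.~\cite{KPK}. Gugelmann, Panagiotou and Peter~\cite{GPP} determined its degree distribution and maximum degree. Baguley, Maus, Ruff and Skretas~\cite{BMRS} showed that $\chi\in\Theta(n^{1-\alpha})$. We reprove the crude forms of these facts that we need, and our bound on $\chi$ follows the greedy argument of~\cite{BMRS}. Describing points by weights is the viewpoint of Bringmann, Keusch and Lengler~\cite{BKL}. The variance of the number of isolated vertices was studied through the Mecke formula, and far more precisely than here, by Fountoulakis and Yukich~\cite{FY}.

\subsection{Background on Distributed Graph Colouring}

With $\Delta+1$ colours, random colour trials finish in $\bigO(\log n)$ rounds on every graph~\cite{Joh,BEPS}, and no algorithm beats $\Omega(\log^* n)$ rounds on cycles~\cite{Linial,Naor}. Following~\cite{MR}, Lakis, Lengler and Pittet~\cite{LLP} avoided the obstruction of Theorem~\ref{thm:main} by making vertices of small degree wait. They colour HRGs with $\frac43\chi$ colours in $\bigO((\log\log n)^2)$ rounds, and with $\chi^{1+\eps}$ colours in $\bigO(1)$ rounds. Maus, Ruff, Simons and Skretas~\cite{MRSS} treat maximal independent sets and matchings on HRGs. We know of no earlier proof of Theorem~\ref{thm:main} other than the original one.

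\section{An Overview of the Analysis}

\subsection{Upper Bound: Counting Edges}

As observed in~\cite{MR}, palettes stay large after the first round because many colours are not even tried in a given neighbourhood. The second round can then fail only on an edge whose two endpoints are still uncoloured. We count these edges directly. An edge $uv$ survives the first round with probability at most $1/k+\deg(u)\deg(v)/k^2$, and by Cauchy--Schwarz the products $\deg(u)\deg(v)$ sum to at most $\sqrt m\sum_v\deg(v)^2$, where $m$ is the number of edges. In an HRG we have $m\approx n$ and $\sum_v\deg(v)^2\approx\Delta^2$. With $k\approx\Delta$, the failure probability is therefore about $\sqrt n/\Delta$ at most, which is polynomially small. No bound on uncoloured degrees is needed.

\subsection{Lower Bound: Leaves from Isolated Vertices}

The mechanism behind non-termination is taken from~\cite{MR}. A vertex with many leaves loses to them every colour except its own first candidate. In a large clique of such vertices, the birthday paradox gives two with the same first candidate.

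What we replace is the proof that such vertices exist. When a vertex $u$ is inserted into the graph, every isolated vertex within its reach becomes a leaf of $u$. Near the boundary of the disk a vertex is isolated with constant probability, and two distant vertices are isolated almost independently. So Chebyshev's inequality gives $u$ many leaves with probability $1-o(1)$. At this probability, Markov's inequality already shows that almost all central vertices have many leaves, and no independence between them is required. The same lemma also bounds $\Delta$ from below and rules out termination in one round.

\section{Conclusion}

Theorem~\ref{thm:main} depends on an HRG only through a few degree statistics, an upper bound on $\chi$, and one clique whose vertices have many leaves. It therefore holds in any model with the properties (T1)--(T3) of Section~\ref{sec:typical}.

\subparagraph{Future directions.} The behaviour of \RCT with between $n^{\zeta}$ and $\Delta/\log n$ colours is not determined by Theorem~\ref{thm:sharp}. In particular, we do not know whether it terminates with $n^{\zeta+o(1)}$ colours, as \RCTDEG does.

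\section*{Outline of the remaining sections}

Section~\ref{sec:prelims} defines the model and Section~\ref{sec:structure} establishes its typical properties. Theorem~\ref{thm:main} is proved in Section~\ref{sec:rct} and Theorem~\ref{thm:sharp} in Section~\ref{sec:priority}.

\section{Hyperbolic Random Graphs}\label{sec:prelims}

\subparagraph{The model.} Fix $\alpha\in(1/2,1)$ and a constant $C$, and let $R=2\log n+C$. Logarithms are natural, and $n$ is assumed to be large. Hidden constants in bounds on the graph depend only on $\alpha$ and $C$, and a tilde also hides powers of $\log n$. Let $\disk$ be the hyperbolic disk of radius $R$. For points $x,y\in\disk$ with radii $r,s$ and angular distance $\theta=\theta(x,y)\in[0,\pi]$, the hyperbolic law of cosines can be written as
\[
\cosh\dist(x,y)=\cosh(r-s)+2\sin^2(\theta/2)\sinh r\sinh s .
\]
Let $\mu$ be the probability measure on $\disk$ under which the angle is uniform and, independently, the radius has density $\alpha\sinh(\alpha r)/(\cosh(\alpha R)-1)$. As in~\cite{MR}, the vertex set $V$ of the HRG $G=(V,E)$ is a Poisson point process with intensity $\lambda:=n\mu$, and two vertices are adjacent if their distance is at most $R$. We write $\B_x:=\{y\in\disk:\dist(x,y)\le R\}$.

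\subparagraph{Weights.} The \emph{weight} of a point $x$ with radius $r$ is $w(x):=e^{(R-r)/2}\ge1$. Put $\nh:=e^{R/2}\in\Theta(n)$. The following standard estimates (see~\cite{GPP,BFKS}) are all the geometry we use.

\begin{lemma}[Weights]\label{lem:geometry}
For all $x,y\in\disk$ and $h\ge1$,
\begin{gather}
\theta(x,y)\le \frac{w(x)w(y)}{\nh}\quad\Longrightarrow\quad y\in\B_x\quad\Longrightarrow\quad\theta(x,y)\le\pi\,\frac{w(x)w(y)}{\nh},\label{eq:angle}\\
\mu(w\ge h)\le h^{-2\alpha},\quad\text{with asymptotic equality if } h\in o(n),\label{eq:tail}\\
\lambda\bigl(\B_x\cap\{w\ge h\}\bigr)\in\bigO\bigl(w(x)\,h^{1-2\alpha}\bigr).\label{eq:ball}
\end{gather}
In particular, $\lambda(\B_x)\in\bigO(w(x))$.
\end{lemma}

\begin{proof}
Let $r,s$ be the radii of $x,y$ and let $\tau:=w(x)w(y)/\nh=e^{(R-r-s)/2}$. If $r=0$ or $s=0$, then $y\in\B_x$ and $\tau\geq1$, so \eqref{eq:angle} holds. Otherwise $y\in\B_x$ if and only if
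\[
\sin^2\frac\theta2\le\frac{\cosh R-\cosh(r-s)}{2\sinh r\sinh s}
=\tau^2\cdot\frac{1-e^{-(R+r-s)}}{1-e^{-2r}}\cdot\frac{1-e^{-(R+s-r)}}{1-e^{-2s}} .
\]
Each of the last two fractions is at least $1/2$ because $r,s\le R$, and at most $1$ if $\tau\le1$. As $\theta/\pi\le\sin(\theta/2)\le\theta/2$, this gives \eqref{eq:angle}, whose second implication is trivial for $\tau>1$.

A point has weight at least $h$ if and only if its radius is at most $\rho:=R-2\log h$. For $\rho\geq0$ this has probability
\[
\frac{\cosh(\alpha\rho)-1}{\cosh(\alpha R)-1}=h^{-2\alpha}\Bigl(\frac{1-e^{-\alpha\rho}}{1-e^{-\alpha R}}\Bigr)^2,
\]
which gives \eqref{eq:tail}. Finally, angles are uniform, so by \eqref{eq:angle} the left side of \eqref{eq:ball} is at most $(n/\nh)\,w(x)\int_{w\ge h}w\dd\mu$. This integral is $\bigO(h^{1-2\alpha})$ by \eqref{eq:tail}, since $2\alpha>1$.
\end{proof}

\subparagraph{Colour trials and notation.} We write $m:=|E|$ and $S:=\sum_{v\in V}\deg(v)^2$. A \emph{leaf of $u$} is a neighbour of $u$ of degree $1$. A \emph{colour trial} is an algorithm that draws candidates as \RCT does and resolves conflicts in any way such that
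\begin{enumerate}[nosep,label=(\Alph*)]
\item a vertex adopts its candidate whenever no neighbour has drawn the same one in that round;
\item adjacent vertices never adopt the same colour.
\end{enumerate}
All of \RCT, \RCTID and \RCTDEG are colour trials. We denote the first-round candidate of $v$ by $\psi(v)$. These candidates are independent and uniform in $\{1,\dots,k\}$.

\section{Typical HRGs: Degrees \& Leaves}\label{sec:structure}

\subsection{Degrees and Chromatic Number}

\begin{lemma}[Degree bounds]\label{lem:degrees}
Asymptotically almost surely, $m\le n\log n$, $S\le n^{1/\alpha}\log n$ and $\chi\in\bigO(n^{1-\alpha})$.
\end{lemma}

\begin{proof}
By the Mecke formula, a vertex at $x$ has a Poisson degree with mean $\lambda(\B_x)\in\bigO(w(x))$. Hence $\E[m]\in\bigO(n\int w\dd\mu)=\bigO(n)$. Let $W:=n^{1/(2\alpha)}\log n$. By \eqref{eq:tail}, \aas no vertex has weight above $W$, and
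\[
\E\Bigl[\sum_{v:\,w(v)\le W}\deg(v)^2\Bigr]\in\bigO\Bigl(n\int_{w\le W}w^2\dd\mu\Bigr)\subseteq\bigO(nW^{2-2\alpha})\subseteq o(n^{1/\alpha}\log n).
\]
Markov's inequality gives the first two claims.

Let $Y$ count the neighbours of a vertex at $x$ that have weight at least $w(x)$. It is Poisson, with mean $\bigO(w(x)^{2-2\alpha})$ by \eqref{eq:ball} and with mean at most $nw(x)^{-2\alpha}$ by \eqref{eq:tail}. Using the first bound for $w(x)\le\sqrt n$ and the second otherwise, the mean is at most some $M\in\Theta(n^{1-\alpha})$ that does not depend on $x$. So $Y\ge2M$ has probability at most $\E[2^Y]/4^M\le(e/4)^M\in o(1/n)$, and \aas it occurs for no vertex. Greedy colouring in order of decreasing weight then shows $\chi\le 2M+1$.
\end{proof}

\subsection{Leaves Lemma}

The next statement takes the place of the leaves lemma of~\cite{MR}.

\begin{lemma}[Leaves]\label{lem:leaves}
There is a constant $c>0$ with the following property. If $t=t(n)\to\infty$ and $t\in o(n^{1/(2\alpha)})$, then \aas at least $nt^{-2\alpha}/2$ vertices of weight at least $t$ have at least $ct$ leaves each.
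\end{lemma}

\begin{proof}
Fix a point $u\in\disk$ with $w(u)\ge t$, and let
\[
A:=\{x\in\disk: w(x)\le2\text{ and }\theta(x,u)\le t/\nh\}.
\]
Then $A\subseteq\B_u$ by \eqref{eq:angle} and $\lambda(A)\in\Theta(t)$ by \eqref{eq:tail}. Let $X$ be the number of isolated vertices of $G$ in $A$. If $u$ is added to $G$, all of them become leaves of $u$.

For $x\in A$ we have $\lambda(\B_x)\in\bigO(1)$. So the Mecke formula gives a constant $c>0$ with
\[
\E[X]=\int_A e^{-\lambda(\B_x)}\dd\lambda(x)\ge2ct .
\]
It also gives $\E[X(X-1)]\le\int_A\int_A e^{-\lambda(\B_x\cup\B_y)}\dd\lambda(x)\dd\lambda(y)$. Since $e^{-\lambda(\B_x\cup\B_y)}-e^{-\lambda(\B_x)-\lambda(\B_y)}\le\lambda(\B_x\cap\B_y)$, it follows that
\[
\Var[X]\le\E[X]+\int_A\int_A\lambda(\B_x\cap\B_y)\dd\lambda(x)\dd\lambda(y).
\]
The pairs with $\theta(x,y)<4\pi\sqrt t/\nh$ have measure $\bigO(t^{3/2})$, and the integrand is $\bigO(1)$. For any other pair, each $z\in\B_x\cap\B_y$ has weight at least $\sqrt t$, because $\theta(x,y)\le\theta(x,z)+\theta(z,y)\le4\pi w(z)/\nh$ by \eqref{eq:angle}. The integrand is then $\bigO(t^{1/2-\alpha})$ by \eqref{eq:ball}. Altogether $\Var[X]\in\bigO(t^{3/2}+t^{5/2-\alpha})\subseteq o(t^2)$. By Chebyshev's inequality, $X<ct$ has probability $o(1)$, uniformly in $u$.

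By the Mecke formula and \eqref{eq:tail}, the expected number of vertices with weight at least $t$ and fewer than $ct$ leaves is therefore $o(nt^{-2\alpha})$. By Markov's inequality, \aas there are at most $nt^{-2\alpha}/4$ of them. The number of all vertices of weight at least $t$ is Poisson with mean $(1-o(1))nt^{-2\alpha}\to\infty$, so \aas it exceeds $3nt^{-2\alpha}/4$.
\end{proof}

\subsection{Typical Graphs}\label{sec:typical}

We call $G$ \emph{typical} if it satisfies the conclusion of Lemma~\ref{lem:degrees}, and that of Lemma~\ref{lem:leaves} for $t=n^{1/(2\alpha)}/\log n$, for $t=\sqrt{\pi\nh}$ and for $t=n^{\zeta}$. The last threshold is used only in Section~\ref{sec:priority}. These properties hold \aas, so they are among those that~\cite{MR} assume of a typical HRG.

Note that $\Delta\le\sqrt S$, and that vertices of weight at least $\sqrt{\pi\nh}$ are pairwise adjacent by \eqref{eq:angle}. Hence a typical HRG has the following properties.
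\begin{enumerate}[label=(T\arabic*)]
\item $m\le n\log n$, $S\le n^{1/\alpha}\log n$ and $\chi\in\bigO(n^{1-\alpha})$.
\item Some vertex has $\Omega(n^{1/(2\alpha)}/\log n)$ leaves, and $\Delta\le n^{1/(2\alpha)}\sqrt{\log n}$. Thus $\Delta\in\tilde\Theta(n^{1/(2\alpha)})$.
\item There is a clique $K$ of $\Theta(n^{1-\alpha})$ vertices, each of which has $\Omega(\sqrt n)$ leaves.
\end{enumerate}
From here on the graph is fixed, and only the algorithm is random.

\section{Analysis of the Random Colour Trial (Proof of Theorem~\ref{thm:main})}\label{sec:rct}

\subsection{Theorem~\ref{thm:main}, part 1: Exactly Two Rounds}

\begin{lemma}[Two rounds on any graph]\label{lem:two}
Run a colour trial with $k\ge2$ colours on any graph with $m\geq1$ edges, and let $\beta:=4^{-\Delta/k}$. The probability that it has not terminated after two rounds is at most
\[
2m\exp\Bigl(-\frac{\beta^2k^2}{2\Delta}\Bigr)+\frac2\beta\Bigl(\frac m{k^2}+\frac{\sqrt m\,S}{k^3}\Bigr).
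\]
\end{lemma}

\begin{proof}
\emph{Palettes stay large.} The second-round palette of $v$ contains every colour that no neighbour tried in the first round. The expected number of such colours is $k(1-1/k)^{\deg(v)}\ge\beta k$, and changing the candidate of one neighbour changes their number by at most $1$. By McDiarmid's inequality, the palette has fewer than $\beta k/2$ colours with probability at most $\exp(-\beta^2k^2/(2\Delta))$. A union bound over the at most $2m$ non-isolated vertices gives the first term.

\emph{Few edges survive.} Let $F$ be the set of edges whose endpoints are both uncoloured after the first round, and let $uv\in F$. By (A), either $\psi(u)=\psi(v)$, or there are $x\in N(u)\setminus\{v\}$ and $y\in N(v)\setminus\{u\}$ with $\psi(u)=\psi(x)$ and $\psi(v)=\psi(y)$. For fixed $x$ and $y$, equal or not, the latter has probability $1/k^2$, as one sees by revealing $\psi(u)$ and $\psi(v)$ last. With Cauchy--Schwarz we get
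\[
\mathbb E|F|\le\frac mk+\frac1{k^2}\sum_{uv\in E}\deg(u)\deg(v)
\le\frac mk+\frac{\sqrt m}{k^2}\Bigl(\sum_{uv\in E}\deg(u)^2\deg(v)^2\Bigr)^{1/2}
\le\frac mk+\frac{\sqrt m\,S}{k^2}.
\]

\emph{Second round.} Condition on a first round after which all palettes have at least $\beta k/2$ colours. By (A), the second round colours all remaining vertices unless the endpoints of some edge of $F$ draw the same candidate. This has probability at most $2|F|/(\beta k)$. Taking expectations gives the second term.
\end{proof}

\begin{proposition}[Two rounds suffice]\label{pro:two}
On a typical HRG, a colour trial with $k\ge6\Delta/(\gamma\log n)$ colours terminates within two rounds with probability at least $1-n^{-\gamma/2}$.
\end{proposition}

\begin{proof}
We have $\beta\ge4^{-\gamma\log(n)/6}\ge n^{-\gamma/4}$. Since $1/(2\alpha)=1/2+\gamma$, properties (T1) and (T2) give $m\in\tilde\bigO(n)$, $S\in\tilde\bigO(n^{1+2\gamma})$, $\Delta\in\tilde\Theta(n^{1/2+\gamma})$ and $k\in\tilde\Omega(n^{1/2+\gamma})$. The bound of Lemma~\ref{lem:two} is therefore at most
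\[
2m\,e^{-\sqrt n}+n^{\gamma/4}\cdot\tilde\bigO(n^{-2\gamma}+n^{-\gamma})\le n^{-\gamma/2}.\qedhere
\]
\end{proof}

\begin{proposition}[One round does not suffice]\label{pro:one}
On a typical HRG, a colour trial with $k\le\Delta\log n$ colours \wehp does not terminate in the first round.
\end{proposition}

\begin{proof}
The vertices of the clique $K$ in (T3) have $L\in\Omega(n^{3/2-\alpha})$ leaves in total, none of which lies in $K$. By (B), termination in the first round requires each of these leaves to avoid the candidate of its neighbour. This has probability $(1-1/k)^L\le e^{-L/k}$. By (T2) we have $L/k\in n^{\Omega(1)}$, because $\frac32-\alpha-\frac1{2\alpha}=\frac{(2\alpha-1)(1-\alpha)}{2\alpha}>0$.
\end{proof}

\subsection{Theorem~\ref{thm:main}, part 2: Too Few Colours}

The following is the colour-locking argument of~\cite{MR}.

\begin{lemma}[Colour locking]\label{lem:lock}
Run a colour trial with $k$ colours on any graph, and let $H$ be a set of vertices with at least $D$ leaves each. Then it terminates with probability at most
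\[
|H|\,k\,e^{-D/k}+\mathbb P\bigl(\psi\text{ is a proper colouring of }G[H]\bigr).
\]
\end{lemma}

\begin{proof}
For given $u\in H$, a given colour is the first candidate of no leaf of $u$ with probability at most $(1-1/k)^D\le e^{-D/k}$. So, except with probability $|H|ke^{-D/k}$, the leaves of each $u\in H$ try all colours in the first round. By (A), they then adopt all colours other than $\psi(u)$, and by (B) the only colour that $u$ can ever adopt is $\psi(u)$. Termination thus forces $\psi$ to be proper on $G[H]$.
\end{proof}

We combine this with the birthday bound: $s$ given vertices have pairwise distinct first candidates with probability
\begin{equation}\label{eq:birthday}
\prod_{i=1}^{s-1}\max\Bigl\{0,\,1-\frac ik\Bigr\}\le\exp\Bigl(-\frac{s(s-1)}{2k}\Bigr).
\end{equation}

\begin{proposition}[No termination]\label{pro:never}
Let $0<\delta<\min\{\alpha-1/2,\,1-\alpha\}$ be a constant. On a typical HRG, a colour trial with $k\in\bigO(n^{\delta}\chi)$ colours \wehp never terminates.
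\end{proposition}

\begin{proof}
By (T1) we have $k\in\bigO(n^{1-\alpha+\delta})$. Apply Lemma~\ref{lem:lock} and \eqref{eq:birthday} to the clique $K$ of (T3), for which $s\in\Theta(n^{1-\alpha})$ and $D\in\Omega(\sqrt n)$. The probability of termination is at most
\[
sk\exp\bigl(-\Omega(n^{\alpha-1/2-\delta})\bigr)+\exp\bigl(-\Omega(n^{1-\alpha-\delta})\bigr)\in n^{-\omega(1)}.\qedhere
\]
\end{proof}

\subsection{Completing the Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For constant $\eps>0$ and large $n$, the number $\eps\Delta$, rounded either way, lies between $6\Delta/(\gamma\log n)$ and $\Delta\log n$. So part 1 follows from Propositions~\ref{pro:two} and~\ref{pro:one}. Part 2 is Proposition~\ref{pro:never}.
\end{proof}

\section{Sharper Bounds and Priorities (Proof of Theorem~\ref{thm:sharp})}\label{sec:priority}

The only new step is to use several cliques in place of one.

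\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Part 1.} This is Propositions~\ref{pro:two} and~\ref{pro:one}, which hold for every colour trial.

\emph{Part 2.} Let $t:=n^{\zeta}$. As $G$ is typical, there is a set $H$ of $s=\lceil nt^{-2\alpha}/2\rceil$ vertices, each with weight at least $t$ and at least $ct$ leaves. Split the disk into $q:=\lceil2\pi\nh/t^2\rceil\in\bigO(1+n/t^2)$ equal sectors. By \eqref{eq:angle}, the $s_i$ vertices of $H$ in the $i$-th sector form a clique. We have $s/q\in\Omega(\min\{nt^{-2\alpha},t^{2-2\alpha}\})$, which tends to infinity. So Cauchy--Schwarz gives
\[
\sum_{i=1}^q s_i(s_i-1)\ge\frac{s^2}q-s\in\Omega\bigl(\min\{n^2t^{-4\alpha},\,nt^{2-4\alpha}\}\bigr)\subseteq\Omega(t),
\]
where the last step uses $t^{4\alpha+1}\le n^2$ and $t^{4\alpha-1}\le n$. The cliques are disjoint, so by independence and \eqref{eq:birthday}, $\psi$ is proper on $G[H]$ with probability at most $\exp(-\Omega(t/k))$. Lemma~\ref{lem:lock} now bounds the probability of termination by $(sk+1)\exp(-\Omega(t/k))$, and $sk+1\le n^2$.

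\emph{Part 3.} By (T2), some vertex $u$ has $D\in\Omega(n^{1/(2\alpha)}/\log n)$ leaves, and $D/k\in\Omega(\log^{3/2}n)$. Give $u$ the largest ID. Except with probability $ke^{-D/k}\in n^{-\omega(1)}$, the leaves of $u$ try all colours in the first round. They all have priority over $u$ and adopt their candidates, so no colour is left for $u$.
\end{proof}

\appendix

\section{Probabilistic Tools}\label{app:tools}

\begin{lemma}[Mecke formula {\cite[Chapter 4]{LP}}]
Let $V$ be a Poisson point process on $\disk$ whose intensity $\lambda$ is finite and has no atoms. For $j\ge1$ and measurable $f\ge0$,
\[
\E\Bigl[\sum_{\substack{x_1,\dots,x_j\in V\\ \text{distinct}}}f\bigl(x_1,\dots,x_j,V\setminus\{x_1,\dots,x_j\}\bigr)\Bigr]
=\int\E\bigl[f(x_1,\dots,x_j,V)\bigr]\dd\lambda(x_1)\cdots\dd\lambda(x_j).
\]
\end{lemma}

\begin{lemma}[McDiarmid's inequality~\cite{McD}]
Let $Y$ be a function of $d\geq1$ independent random variables that changes by at most $1$ when one of them is changed. Then $\mathbb P(Y\le\mathbb EY-a)\le\exp(-2a^2/d)$ for every $a>0$.
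\end{lemma}

\end{document}
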